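# BRIDGELESS GRAPHS WITHOUT PETERSEN MINORS HAVE NOWHERE-ZERO 5-FLOWS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove Tutte's 5-flow conjecture for all graphs with no Petersen minor, with no restriction on the degrees.

## 1. INTRODUCTION

Graphs are finite, and loops and parallel edges are allowed unless the graph is called *simple*. A vertex is *cubic* if it has degree three, and a graph is *cubic* if all its vertices are. A *nowhere-zero $k$-flow* is an orientation together with an assignment of values from $\{1,\dots,k-1\}$ to the edges, such that inflow equals outflow at every vertex. Tutte [22] showed that one exists if and only if there is a flow with non-zero values in $\mathbb Z_k$.

Tutte conjectured that every bridgeless graph has a nowhere-zero 5-flow [22], and that every bridgeless graph with no Petersen minor has a nowhere-zero 4-flow [23]. Both conjectures are open. Seymour [18] proved that every bridgeless graph has a nowhere-zero 6-flow.

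Cubic graphs with no Petersen minor are now well understood. Robertson, Seymour and Thomas [17] proved the following.

**(1.1)** *A non-null cubic graph with no Petersen minor has a circuit of length at most five.*

Kochol [7] showed that the bridgeless ones have nowhere-zero 5-flows. The 4-flow conjecture for cubic graphs was reduced to two special cases in [16], and these were settled in [4] and [6].

Much less is known when larger degrees are allowed. The usual reduction of a flow problem to cubic graphs is unavailable, because splitting a vertex may create a Petersen minor. Moreover, (1.1) is false for graphs of minimum degree three [17]. Thomas and Thomson [20] and Pintér [15] together proved the 4-flow conjecture for graphs that exclude some proper minor of the Petersen graph. For the whole class in the conjecture, nothing better than Seymour's theorem appears to have been known. We do not reach four, but we prove the common weakening of Tutte's two conjectures.

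**(1.2)** *Every bridgeless graph with no Petersen minor has a nowhere-zero 5-flow.*

We prove a more general statement. Let $v$ be a cubic vertex with three distinct neighbours. The *$Y\Delta$-exchange* at $v$ deletes $v$ and adds a new edge between each two of its neighbours. A *$Y\Delta$-minor* of $G$ is a graph obtained from $G$ by a sequence of deletions, contractions and $Y\Delta$-exchanges.

**(1.3)** *Let $\mathcal C$ be a class of graphs closed under taking $Y\Delta$-minors, such that $|E(H)|<5|V(H)|$ for every non-null simple $H\in\mathcal C$. Then every bridgeless graph in $\mathcal C$ has a nowhere-zero 5-flow.*

By a theorem of Hendrey and Wood [5], the graphs with no Petersen minor form such a class. The proof of (1.3) has two parts. The first allows us to contract short circuits.

**(1.4)** *Let $C$ be a circuit of length at most eleven in a graph $G$. If $G/E(C)$ has a nowhere-zero 5-flow, then so does $G$.*

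Catlin [1] proved the analogue for 4-flows and circuits of length at most four. Kochol [8, 9] introduced a method based on ranks of matrices, and used it to show that a smallest counterexample to the 5-flow conjecture has girth at least eleven. Korcsok [10] confirmed the computations and extended them to girth twelve. These theorems concern a smallest counterexample among all graphs, so they cannot be applied as they stand inside a minor-closed class. We obtain (1.4) by showing that the rank found by Korcsok is as large as it could be.

That rank, stated as (2.1), comes from a computer calculation, which we quote and have not repeated. We use neither the Four Colour Theorem nor the results on cubic graphs mentioned above.

The second part takes the place of (1.1).

**(1.5)** *Every non-null graph of minimum degree at least three and girth at least twelve has a non-null simple $Y\Delta$-minor $H$ with $|E(H)|\ge5|V(H)|$.*

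The idea of finding a dense minor by contracting small trees in a graph of large girth is due to Thomassen [21], and was refined in [3, 11]. The bound in those papers needs girth fifteen to give the density we want. With $Y\Delta$-exchanges, a cubic vertex lying between three of the trees contributes three edges instead of two, and trees on at most three vertices suffice.

The same results settle the 5-flow conjecture for two more classes. A graph is *knotless* if it can be embedded in 3-space with every circuit unknotted. For instance, every graph that can be made planar by deleting two vertices is knotless (see [14]).

**(1.6)** *A bridgeless graph has a nowhere-zero 5-flow if it is knotless, or if it can be drawn without crossings in a surface of Euler genus at most $33$.*

For surfaces this was known for orientable genus at most two [13] and non-orientable genus at most five [19].

We prove (1.4) in Section 2 and (1.5) in Section 3, and deduce the other statements in Section 4.

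## 2. SHORT CIRCUITS

Let $B=(\mathbb Z_5-\{0\})^{11}$, with coordinates indexed modulo $11$. We call $b\in B$ *extendable* if there exists $x\in B$ with $b_i=x_i-x_{i-1}$ for all $i$. The dihedral group $D$ of order $22$ acts on $B$ by permuting coordinates, and it maps extendable vectors to extendable vectors.

Let $\pi$ be a partition of the index set. For $b\in\mathbb Z_5^{11}$, let $\chi_\pi(b)=1$ if the coordinates of $b$ sum to zero on every block of $\pi$, and let $\chi_\pi(b)=0$ otherwise. Define a function $f_\pi$ on $B$ by
$$f_\pi(b)=\sum_{\gamma\in D}\chi_\pi(\gamma b),$$
and let $U$ be the complex vector space spanned by these functions. If $\pi$ has a block of size one, then $f_\pi=0$.

The following is Korcsok's computation [10] for the circuit of length eleven. The corresponding matrices for lengths nine and ten are those of Kochol [9].

**(2.1)** *The matrix $(f_\pi(b))$, with rows indexed by the extendable vectors $b$ and columns by the partitions $\pi$ with no block of size one, has rank $1699$.*

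It suffices to keep one row from each orbit under $D$ and non-zero scalars, and one column from each orbit under $D$. This leaves a $1972\times4752$ integer matrix. We now obtain the same number by hand, as an upper bound that does not involve extendability.

**(2.2)** *The space $U$ has dimension at most $1699$.*

*Proof.* Let $\omega=e^{2\pi i/5}$. Let $V$ be the space of functions $\mathbb Z_5\to\mathbb C$ whose values sum to zero. It has a basis consisting of the four functions $c\mapsto\omega^{ac}$ with $a\ne0$. Hence the Fourier transform
$$\hat f(c)=\sum_{b\in B}f(b)\,\omega^{b\cdot c}\qquad(c\in\mathbb Z_5^{11})$$
is an isomorphism from the space of functions on $B$ to $V^{\otimes11}$, and it commutes with $D$.

The symmetric group $S_5$ permutes the elements of $\mathbb Z_5$, and so acts on $V$ and diagonally on $V^{\otimes 11}$. The sum of $\chi_\pi(b)\omega^{b\cdot c}$ over all $b\in\mathbb Z_5^{11}$ equals a fixed power of five if $c$ is constant on every block of $\pi$, and is zero otherwise. This function of $c$ is invariant under $S_5$. Restricting the sum to $b\in B$ projects it orthogonally onto $V^{\otimes11}$, and the projection commutes with $S_5$. Thus the Fourier transform embeds $U$ in the subspace of $V^{\otimes 11}$ fixed by $S_5\times D$.

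The dimension of that subspace is the average trace of the elements of $S_5\times D$. The trace $\psi(\sigma)$ of $\sigma\in S_5$ on $V$ is its number of fixed points minus one:

| cycle type of $\sigma$ | $1^5$ | $2\,1^3$ | $2^2\,1$ | $3\,1^2$ | $3\,2$ | $4\,1$ | $5$ |
|---|---|---|---|---|---|---|---|
| number of elements | 1 | 10 | 15 | 20 | 20 | 30 | 24 |
| $\psi(\sigma)$ | 4 | 2 | 0 | 1 | $-1$ | 0 | $-1$ |
| $\psi(\sigma^2)$ | 4 | 4 | 4 | 1 | 1 | 0 | $-1$ |

The trace of $(\sigma,\gamma)$ on $V^{\otimes11}$ is the product of $\psi(\sigma^l)$ over the cycles of $\gamma$, where $l$ is the length of the cycle. We average over $\sigma$ first.

- If $\gamma$ is the identity, the average is $(4^{11}+10\cdot2^{11}+20-20-24)/120=35123$.
- If $\gamma$ is one of the ten other rotations, the average is that of $\psi(\sigma^{11})=\psi(\sigma)$, which is $0$.
- If $\gamma$ is one of the eleven reflections, the average is $(4^6+10\cdot2\cdot4^5+20-20+24)/120=205$.

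The dimension is therefore $(35123+11\cdot205)/22=1699$. ∎

By (2.1) and (2.2), restriction to the extendable vectors is injective on $U$. We can now prove (1.4), which we restate.

**(2.3)** *Let $C$ be a circuit of length at most eleven in a graph $G$. If $G/E(C)$ has a nowhere-zero 5-flow, then so does $G$.*

*Proof.* Orient $G$ so that $C$ is a directed circuit, and let $E'=E(G)-E(C)$. The *boundary* of a function from a set of edges to $\mathbb Z_5$ assigns to each vertex its outflow minus its inflow. By hypothesis there is a nowhere-zero function $\phi:E'\to\mathbb Z_5$ whose boundary vanishes outside $V(C)$.

Let $S$ be the set of vertices where this boundary is non-zero. If $S=\emptyset$, we extend $\phi$ by giving every edge of $C$ the value $1$. We may therefore assume that $|S|\ge2$, because the boundary sums to zero.

List the members of $S$ in their cyclic order on $C$ as $u_1,\dots,u_{11}$, repeating the last one as often as necessary. For $b\in B$, let $F(b)$ be the number of nowhere-zero functions $E'\to\mathbb Z_5$ whose boundary at each vertex $v$ is $\sum_{i:u_i=v}b_i$. A non-zero element of $\mathbb Z_5$ is a sum of any prescribed positive number of non-zero elements. Hence $\phi$ shows that $F$ is not identically zero.

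We use Kochol's expansion of $F$ in terms of partitions (see [8]). For $A\subseteq E'$, let $r(A)$ be the dimension of the cycle space of the graph $(V(G),A)$. Let $\pi(A)$ be the partition in which $i$ and $j$ share a block when $u_i$ and $u_j$ lie in the same component of that graph. The number of functions $A\to\mathbb Z_5$ with the boundary prescribed by $b$ is $5^{r(A)}\chi_{\pi(A)}(b)$. By inclusion and exclusion,
$$F(b)=\sum_{A\subseteq E'}(-1)^{|E'-A|}\,5^{r(A)}\chi_{\pi(A)}(b).$$
Thus the function $b\mapsto\sum_{\gamma\in D}F(\gamma b)$ belongs to $U$. It is not identically zero, because $F\ge0$, and so it is non-zero at some extendable vector. Since $D$ preserves extendability, $F(b)>0$ for some extendable $b$.

Let $\phi'$ be a function counted by $F(b)$, and choose $x\in B$ with $b_i=x_i-x_{i-1}$ for all $i$. Give the value $-x_i$ to every edge of the directed path of $C$ from $u_i$ to $u_{i+1}$; this path has no edges if $u_i=u_{i+1}$. These paths partition $E(C)$, and the resulting boundary cancels that of $\phi'$. We obtain a nowhere-zero $\mathbb Z_5$-flow in $G$. ∎

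## 3. DENSE $Y\Delta$-MINORS

In this section we prove (1.5). Throughout, $G$ is a non-null graph of minimum degree at least three and girth at least twelve. By passing to a subgraph, we assume that no non-null proper subgraph of $G$ has minimum degree at least three.

A vertex is *big* if it has degree at least four. No two big vertices are adjacent, for otherwise the edge between them could be deleted. No cubic vertex has three big neighbours, for otherwise that vertex could be deleted. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$.

A *nucleus* is a set of vertices of one of the following types:

- **(a)** a single vertex of degree at least five;
- **(b)** a cubic vertex that has a big neighbour, together with all its big neighbours;
- **(c)** the vertex set of a path on three cubic vertices, none of which has a big neighbour.

Every nucleus $X$ induces a path on at most three vertices and satisfies $|\delta(X)|\ge5$. Every vertex outside $X$ with a neighbour in $X$ is cubic.

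A *packing* is a set of pairwise disjoint nuclei with no edge between any two of them. Given a packing, a vertex in none of its nuclei is a *terminal* if it has a neighbour in one of them, and is *free* otherwise. Thus terminals are cubic, and any nucleus consisting of free vertices can be added to the packing.

The *multiplicity* $j(t)$ of a terminal $t$ is the number of its neighbours that lie in nuclei of the packing. These neighbours lie in different nuclei, by the girth. A terminal is *private* if it has multiplicity one.

**(3.1)** *For every packing, each big neighbour of a free vertex is free. Moreover, if $Z$ is a path on three free vertices, then there is a nucleus of free vertices, each of which belongs to $Z$ or is a big neighbour of a vertex of $Z$.*

*Proof.* A neighbour of a free vertex is in no nucleus of the packing, and a big vertex is not a terminal. This proves the first assertion. If some cubic vertex of $Z$ has a big neighbour, we take the corresponding nucleus of type (b). Otherwise $Z$ has no big vertex, and $V(Z)$ is a nucleus of type (c). ∎

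We now fix a packing $\mathcal P$ such that

- **(i)** $|\mathcal P|$ is maximum;
- **(ii)** subject to (i), the number of three-vertex nuclei in $\mathcal P$ is minimum;
- **(iii)** subject to (i) and (ii), the number of free vertices is minimum.

By (3.1), applied to the empty packing, $\mathcal P\ne\emptyset$. Terminals and free vertices refer to $\mathcal P$ unless we say otherwise.

**(3.2)** *Every component of the subgraph induced by the free vertices is a vertex of degree three or four in $G$, or an edge with both ends cubic.*

*Proof.* By (i), no nucleus consists of free vertices. Thus no free vertex has degree five or more. By (3.1), no free cubic vertex has a big neighbour, and there is no path on three free vertices. ∎

**(3.3)** *Let $X\in\mathcal P$. There is no path $v_1v_2\dots v_7$ such that $v_4$ is cubic and all seven vertices are free with respect to $\mathcal P-\{X\}$.*

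*Proof.* Suppose there is. Apply (3.1) to the packing $\mathcal P-\{X\}$ and the paths $v_1v_2v_3$ and $v_5v_6v_7$, obtaining nuclei $X_1$ and $X_2$. Neither contains $v_4$. If they meet or are joined by an edge, then some path of length at most three joins $\{v_1,v_2,v_3\}$ to $\{v_5,v_6,v_7\}$ and avoids $v_4$. This gives a circuit of length at most nine, which is impossible. Hence $X$ can be replaced by $X_1$ and $X_2$, contrary to (i). ∎

In applying (3.3), note that the vertices of $X$ and the private terminals adjacent to $X$ are free with respect to $\mathcal P-\{X\}$.

**(3.4)** *Let $X\in\mathcal P$ contain two big vertices $w$ and $w'$. Then at most $2(|\delta(X)|-5)$ free cubic vertices are adjacent to a private terminal that is adjacent to $w$ or $w'$.*

*Proof.* Let $X=\{w,q,w'\}$, and let $t$ be a private terminal adjacent to $w$. Then $t$ has a big neighbour $u\ne w$, for otherwise replacing $X$ by $\{t,w\}$ would contradict (ii). The vertex $u$ is free, and $t$ has at most one free cubic neighbour.

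Suppose that $w'$ is also adjacent to a private terminal $t'$. Then $t'$ likewise has a free big neighbour $u'$, and the path $utwqw't'u'$ contradicts (3.3). We may therefore assume that no private terminal is adjacent to $w'$.

If $w$ has degree $d$, then the number of vertices in question is at most $d-1$. Since $w'$ is big, $|\delta(X)|\ge d+3$, and the result follows because $d-1\le2(d-2)$. ∎

**(3.5)** *Let $X\in\mathcal P$ be of type (c), inducing the path $abc$. Suppose that a private terminal $t$ is adjacent to $a$ and to a free cubic vertex $v$. Then $v$ has no free neighbour, and at most one path of length two joins $c$ to a free vertex.*

*Proof.* The terminal $t$ has at most one big neighbour. If it has one, say $u$, then replacing $X$ by $\{t,u\}$ contradicts (ii). Hence $\{t,a,b\}$ is a nucleus.

If we replace $X$ by $\{t,a,b\}$, then $v$ ceases to be free, and the only vertices that become free are the private terminals adjacent to $c$. By (iii) there is at least one such terminal. Let $t'$ be any of them.

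If $v$ had a free neighbour $v'$, the path $v'vtabct'$ would contradict (3.3). If $t'$ had a free neighbour $v''$, the path $vtabct'v''$ would do so. Thus at most one of the two terminals adjacent to $c$ has a free neighbour. Such a terminal has multiplicity two, and so has only one free neighbour. ∎

A *link* is a path of length two, three or four whose ends lie in nuclei of $\mathcal P$ and whose internal vertices do not. By the girth, its ends lie in different nuclei. Two distinct links are *twins* if they join the same two nuclei.

**(3.6)** *Let $Q$ and $Q'$ be twins joining $X$ and $Y$. Then they are vertex-disjoint and have length four, $|X|=|Y|=3$, and in each of $X$ and $Y$ their ends are the two ends of the induced path. In particular, every link has at most one twin.*

*Proof.* Add to $Q\cup Q'$ the path in $X$ and the path in $Y$ between their ends. The resulting graph contains a circuit and has at most $4+4+2+2$ edges. It must therefore be a circuit of length twelve, and the assertions follow. ∎

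A *port* of a free vertex $v$ is a path $vtx$ with $x$ in a nucleus of $\mathcal P$. Let $p(v)$ be the number of ports of $v$, that is, the sum of the multiplicities of the terminals adjacent to $v$. Let $m(v)$ be the number of those terminals. By (3.2), $m(v)\in\{2,3,4\}$. Each of the terminals has multiplicity one or two.

The links with middle vertex $v$ are the unions of two ports of $v$ through different terminals. Hence there are
$$\binom{p(v)}2-\bigl(p(v)-m(v)\bigr)\tag{1}$$
of them. Let $\Lambda$ be the set of all links of length four whose middle vertex is free. The next statement completes the proof of (1.5).

**(3.7)** *The graph $G$ has a simple $Y\Delta$-minor $H$ with vertex set $\mathcal P$ and at least $5|\mathcal P|$ edges.*

*Proof.* We first *assign* some of the vertices outside the nuclei to nuclei. Every private terminal is assigned to the nucleus adjacent to it. Whenever two terminals of multiplicity two are adjacent, we assign one of them to one of its two nuclei.

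To *select* a port $vtx$ means to assign $v$ and $t$ to the nucleus containing $x$. The links that contain the selected port are then said to be *used*. We divide the free vertices $v$ into four kinds, writing $m=m(v)$ and $p=p(v)$.

- **Kind 1: $m=4$, or $m=3$ and $p=6$.** We select a port of $v$ uniformly at random, independently for different vertices $v$.
- **Kind 2: $m=p=3$.** We select no port and leave $v$ unassigned. All three links with middle vertex $v$ are declared used.
- **Kind 3: $m=2$ and $p=4$.** Let $A,A'$ be the ports through one terminal, and $K,K'$ those through the other. We call $\{A\cup K,\,A'\cup K'\}$ and $\{A\cup K',\,A'\cup K\}$ *couples*. If one link is chosen from each couple, then the two chosen links share a port, and selecting that port uses exactly those two. We make these choices below.
- **Kind 4: all other cases.** Here $v$ is cubic and is adjacent to a private terminal. We select a fixed port through such a terminal.

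The assignments do not conflict. A private terminal can only be assigned to one nucleus, and a terminal of multiplicity two has only one neighbour outside the nuclei.

Let $I$ be the set of unassigned vertices outside the nuclei. It consists of the free vertices of kind 2 and some terminals of multiplicity two or three. All are cubic, and every neighbour of a vertex of $I$ is assigned or lies in a nucleus. Each nucleus, together with the vertices assigned to it, induces a connected subgraph. Perform a $Y\Delta$-exchange at every vertex of $I$, contract these connected subgraphs, and delete loops and repeated edges. Let $H$ be the resulting graph.

Each of the following links joins two nuclei that are adjacent in $H$:

- every link of length two;
- for each edge $tt'$ between terminals, one link of length three with middle edge $tt'$ if both terminals are private, and two such links otherwise;
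- every used link of $\Lambda$.

In the second case the number of links is at least $(j(t)+j(t'))/2$. By (3.6), all these links give different edges of $H$, except that we lose one edge for each pair of twins in $\Lambda$ that are both used. We call such a pair a *clash*.

We now make the choices for the couples, after the random selections have been made. Let $\Gamma$ be the graph with vertex set $\Lambda$ in which two links are adjacent if they are twins or form a couple. This graph does not depend on any of the selections. Each link has at most one twin and belongs to at most one couple, so the components of $\Gamma$ are paths and circuits.

Call a link *occupied* if it is used and belongs to no couple. Direct each component of $\Gamma$ consistently, directing a path towards an unoccupied end if it has one. From each couple choose the head of the corresponding edge.

Consider an edge of $\Gamma$ between twins. If its head belongs to a couple, then that link is the tail of the edge of its couple, and is not used. Otherwise its head is the last vertex of a path. Thus each component contains at most one clash, and a component with a clash is a path with two distinct ends, both occupied.

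For a link $Q\in\Lambda$ in no couple, let $q(Q)$ be the probability that $Q$ is used. Define its *cost* $c(Q)$ as follows.

- If its middle vertex is of kind 1 and has $p$ ports, then $q(Q)=2/p$, and we put $c(Q)=1/(2p)$.
- If its middle vertex is of kind 2 or 4, then $q(Q)\in\{0,1\}$, and we put $c(Q)=q(Q)/2$.

In both cases $q(Q)^2/2\le c(Q)$, because $p\ge4$ for kind 1.

We claim that two distinct such links $Q,Q'$ are both used with probability at most $c(Q)+c(Q')$. If they have the same middle vertex and it is of kind 1, then they share at most one port, and the probability is at most $1/p$. Otherwise the two events are independent, and
$$q(Q)q(Q')\le\tfrac12q(Q)^2+\tfrac12q(Q')^2\le c(Q)+c(Q').$$
This proves the claim. Consequently the expected number of clashes is at most the total cost of the links of $\Lambda$ that belong to no couple and have a twin in $\Lambda$.

For a free vertex $v$, let $g(v)$ be the expected number of used links with middle vertex $v$, minus the part of this total cost that comes from links with middle vertex $v$. Call $v$ *bad* if it is of kind 4 and each of its used links has a twin in $\Lambda$. We claim that
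$$g(v)\ge p(v)/2\ \text{ if $v$ is not bad,}\qquad g(v)=p(v)/2-1/2\ \text{ if $v$ is bad.}\tag{2}$$

For kind 1, the pair $(m,p)$ is one of $(3,6),(4,4),(4,5),(4,6),(4,7),(4,8)$. By (1), the number of links is $12,6,9,13,18,24$ respectively, which is at least $p^2/3$ in each case. Every link contributes at least $2/p-1/(2p)=3/(2p)$, so $g(v)\ge p/2$. For kind 2 we have $g(v)\ge3-3/2=p/2$, and for kind 3 we have $g(v)=2=p/2$. For kind 4 there are $p-1$ used links, and if $\tau$ of them have twins in $\Lambda$, then $g(v)=p-1-\tau/2$. This proves (2).

Next we count the bad vertices. Let $v$ be bad, let $vta$ be its selected port, and let $X$ be the nucleus containing $a$. By (3.6), $X$ induces a path $abc$ with $a$ as an end.

Suppose that $X$ is of type (c). By (3.5), $m(v)=3$. Since $v$ is not of kind 2, it is adjacent to a terminal $s$ of multiplicity two. Let $Y$ and $Y'$ be the nuclei adjacent to $s$. The two used links from $a$ through $v$ and $s$ have twins in $\Lambda$. By (3.6) these twins begin at $c$ and avoid $s$, and by (3.5) they have the same first two edges. Their remaining edges therefore include a link between $Y$ and $Y'$ that avoids $s$. This is a twin of the link of length two through $s$, contrary to (3.6).

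Hence $X$ is of type (b), and $a$ and $c$ are big. By (3.4), the number $\beta$ of bad vertices satisfies
$$\beta\le2\sum_{X\in\mathcal P}(|\delta(X)|-5).\tag{3}$$

Finally, let $n_j$ be the number of terminals of multiplicity $j$. There are $n_2+3n_3$ links of length two. By (2), the expected number of edges of $H$ is at least
$$n_2+3n_3+\sum_{tt'}\frac{j(t)+j(t')}2+\sum_v\frac{p(v)}2-\frac\beta2,$$
where the sums are over the edges between terminals and over the free vertices.

A terminal of multiplicity $j$ contributes $j/2$ to these sums for each of its $3-j$ neighbours outside the nuclei. Its total contribution is $1$ if $j\in\{1,2\}$, and $0$ if $j=3$. Using (3), the expected number of edges of $H$ is therefore at least
$$n_1+2n_2+3n_3-\frac\beta2=\sum_{X\in\mathcal P}|\delta(X)|-\frac\beta2\ge5|\mathcal P|.$$
Some outcome of the random selections gives the required graph. ∎

## 4. NOWHERE-ZERO FLOWS

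**(4.1)** *Every bridgeless graph with no nowhere-zero 5-flow has a non-null connected minor of minimum degree at least three and girth at least twelve.*

*Proof.* Among its bridgeless minors with no nowhere-zero 5-flow, choose $G$ with $|V(G)|+|E(G)|$ minimum. Then $G$ is connected, has an edge, and has minimum degree at least two. Contracting edges creates no bridge, so by (2.3) the girth of $G$ is at least twelve.

If some vertex has degree two, contract an edge incident with it. By minimality the resulting graph has a nowhere-zero 5-flow, and this extends to $G$, a contradiction. ∎

We can now prove (1.3), in the following equivalent form.

**(4.2)** *Every bridgeless graph with no nowhere-zero 5-flow has a non-null simple $Y\Delta$-minor $H$ with $|E(H)|\ge5|V(H)|$.*

*Proof.* Apply (1.5) to the minor given by (4.1). ∎

*Proof of* (1.6). The class of knotless graphs is closed under minors and under $Y\Delta$-exchanges; see the survey [14]. It does not contain $K_7$, by a theorem of Conway and Gordon [2]. Mader [12] proved that a simple graph on $n\ge6$ vertices with no $K_7$ minor has at most $5n-15$ edges. Thus (1.3) applies to this class.

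Now suppose that a bridgeless graph of Euler genus at most $33$ has no nowhere-zero 5-flow. Let the minor given by (4.1) have $n$ vertices and $e\ge3n/2$ edges. Counting the vertices within distance five of the ends of an edge gives $n\ge2(2^6-1)=126$. A cellular embedding of this minor has at most $e/6$ faces. By Euler's formula, its Euler genus is at least $2-n+5e/6\ge2+n/4>33$, a contradiction. ∎

It remains to prove (1.2), which we restate.

**(4.3)** *Every bridgeless graph with no Petersen minor has a nowhere-zero 5-flow.*

*Proof.* Hendrey and Wood [5] proved that every simple graph with $n\ge2$ vertices and at least $5n-8$ edges has a Petersen minor. By (1.3), it suffices to check that a $Y\Delta$-exchange cannot create a Petersen minor.

Let $G'$ be obtained from $G$ by the exchange at a vertex $v$ with neighbours $x,y,z$, and suppose that $G'$ has a Petersen minor. Since the Petersen graph is cubic, some subgraph $K$ of $G'$ is a subdivision of it. As $K$ has no triangle, it omits one of the three new edges, say $yz$. The graph obtained from $G'$ by deleting that edge is isomorphic to $G/vx$. Hence $G$ has a Petersen minor. ∎
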